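\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hb}{\bar h}

\begin{document}

\title{The Shannon Capacity of Power-Limited Multi-hop Transmission
with a Dense Pool of Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much a pool of relays can increase the
end-to-end capacity of a power-limited wireless network, when
transmissions are orthogonal and the relays may use arbitrary codes.
The cut-set bound does not answer this question, because it ignores
the energy that relays spend on forwarding noise. We prove an upper
bound that charges for this energy and holds for any number of relays
and hops. For two hops, a large pool, and acknowledgments of vanishing
rate, we find the capacity exactly. It is achieved by dynamic
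selection of one relay, chosen for its favorable \emph{noise}. For
Poisson relays of density $\mu$ with Rayleigh fading and path loss
$(1+r)^{-\alpha}$, the two-hop capacity over distance $R$ is
asymptotic to $\ln\mu/(1+2(1+R)^{\alpha/2})$ nats per unit energy. For
$m+1$ hops without fading, the capacity of a dense pool at large
distance is within universal constant factors of
$(1+R)^{-\alpha/(m+1)}$, whereas routing decays as $R^{-\alpha}$. In a
long chain with $N$ relays per hop, the largest possible gain over
routing is $\Theta(\ln N)$, although the cut-set bound allows a gain
of order $N$.
\end{abstract}

\section{Introduction}

A wireless network usually contains many more nodes than any one route
needs. A basic question is how much these idle nodes can add to the
end-to-end capacity. Chen and Andrews \cite{CA} studied it for
routing. They let each session select a path with $m$ relays from a
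Poisson pool, and derived an upper bound on transmission capacity that
grows logarithmically with the relay density. Their bound covers
strategies in which one chain of relays decodes and forwards each
packet, and it leaves out the power-limited regime. It does not say
whether selecting a route is the best use of the pool, or what the
limit is when all codes are allowed.

We address these questions in the power-limited regime. We keep two
features of \cite{CA}: the number of hops is limited, and the
transmitters of a session take turns. We place no restriction on what
a relay computes. It may decode, amplify, compress, or act only on
rare occasions, and any number of relays may take part in a hop.

\subsection{Related Work and Motivation}

Transmission capacity \cite{WYAV} and opportunistic relay selection
\cite{BM,BKRL} are usually analyzed for a fixed decoding rule.
Information-theoretic analyses of large random networks remove this
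restriction and take their converses from the cut-set bound
\cite{OLT,Rod}.

Exact results are scarce even for small Gaussian networks. The capacity
is unknown for one relay \cite{CEG}, including its wideband version
with orthogonal transmitters \cite{EMZ}, and for two parallel relays
\cite{SG}. General networks can be approximated, but the additive gap
grows with the number of nodes and the multiplicative gap grows with
the node degree \cite{ADT}. The additive gap for layered fading
networks was reduced in \cite{KOE}. Such gaps say little about a large
pool at low signal-to-noise ratio (SNR). Two-hop networks with many
relays are understood asymptotically \cite{GV}, and within a constant
factor \cite{ND}, when the relays combine coherently over the air.
With separate relay links, \cite{SSSK} finds the capacity when the
relays do not know the codebook and the input is Gaussian. Codebook
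knowledge turns out to be essential in our exact result.

The closest work on converses goes beyond the cut-set bound for one or
two relays. Wu, Barnes and \"Ozg\"ur \cite{WBO} used high-dimensional
geometry, Liu and \"Ozg\"ur \cite{LO} used reverse hypercontractivity,
and \cite{WOPS} treated two parallel relays. El Gamal, Gohari and Nair
\cite{EGN} used an auxiliary receiver. We take reverse
hypercontractivity and auxiliary receivers from this literature. Our
auxiliary receiver is \emph{better} than the relay it is compared
with. This gives an inequality with no dependence on the block length,
which can be summed over any number of relays and chained across hops.

\subsection{Contributions and Organization}

The main contributions are the following.

(1) We prove an upper bound for arbitrary gains, codes and numbers of
hops (Theorem \ref{thm:gen}). It assigns an auxiliary SNR to each
transmitter and reduces to a cut-set bound when these SNRs are zero.

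(2) We find the exact capacity of two-hop networks with a large pool,
with or without a direct link (Theorem \ref{thm:two}). The converse
holds for every finite set of relays with arbitrary gains. To our
knowledge, this is the first exact solution of a many-relay Gaussian
parallel network in which the cut-set bound is not tight. It gives the
exact constant in the logarithmic density law under Rayleigh fading
(Corollary \ref{cor:ray}).

(3) For any number of hops, we determine the capacity of a dense pool
at large distance within a universal constant factor (Theorem
\ref{thm:plane}). Using $m+1$ hops divides the path loss exponent by
$m+1$.

(4) In long chains, we show that the gain from $N$ relays per hop is
logarithmic in $N$ for the best of all codes (Theorem
\ref{thm:chain}). The cut-set bound is too large there by a factor of
order $N/\ln N$.

Section \ref{sec:model} gives the model and the basic inequality.
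Section \ref{sec:main} states the results, and Section \ref{sec:disc}
discusses them and their limitations. The remaining proofs are in the
appendices.

\section{Models and Preliminaries}
\label{sec:model}

\subsection{Models and Assumptions}

A source, node $0$, sends a uniform message $W\in\{1,\dots,M\}$ to a
destination $d$ with the help of relays $1,\dots,n$. The relays are
divided into stages $1,\dots,m$, and the source forms stage $0$. The
nodes transmit once each, in index order and stage by stage. Each has
its own subslot. A relay hears the nodes of all earlier stages, and
the destination hears everyone. We call this an $(m+1)$-hop network.

Node $i$ sends a real vector $X_i$, and node $k$ receives
\begin{equation}
Y_{ki}=\sqrt{g_{ki}}\,X_i+Z_{ki}.
\end{equation}
The $Z_{ki}$ are independent standard Gaussian vectors. The gains are
fixed and known to all, and we set $g_{ki}=0$ if $k$ does not hear
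$i$. The lengths of the vectors are part of the code and are not
limited. Node $i$ spends energy $E_i=\frac12\E\|X_i\|^2$, and
$E=\sum_iE_i$.

Opportunistic routing uses acknowledgments to suppress duplicate
transmissions, and we allow them. Between turns, the destination may
broadcast error-free symbols computed from what it has received from
the relays. Let $F$ be the sequence of all such symbols. A relay's
signal is any function of its receptions, the feedback so far, and
private randomness.

The \emph{capacity per unit energy} $\Lambda_\delta$ is the supremum of
$\liminf(\ln M)/E$ over sequences of codes with $M\to\infty$, error
probability tending to zero, and $H(F)\le\delta\ln M$. Thus
$\Lambda_0$ allows no feedback. We write $\Lambda_\infty$ when the
feedback is unlimited. A single link of gain $g$ has capacity $g$ per
unit energy \cite{Verdu}, so a route with hop gains $g_j$ achieves
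$1/\sum_jg_j^{-1}$.

In the geometric models, the source and destination are a distance $R$
apart and the relays form a Poisson process of intensity $\mu$ in the
plane. A code may use any finite set of relays and any assignment to
stages. Unless stated otherwise, the path loss is
$\ell(r)=(1+r)^{-\alpha}$ with $\alpha>2$. It satisfies
$\ell(r)\ell(r')\le\ell(r+r')$.

\begin{table}
\caption{Notation}
\centering
\begin{tabular}{ll}
$m$ & number of relay stages\\
$N$ & number of relays in a pool\\
$\mu$, $R$ & relay density, source--destination distance\\
$g_{ki}$ & power gain from node $i$ to node $k$\\
$a_k$, $b_k$, $g$ & two-hop gains $g_{k0}$, $g_{dk}$, $g_{d0}$\\
$E_i$, $E$ & energy of node $i$, total energy\\
$F$, $\delta$ & feedback and its relative overhead\\
$\Lambda_\delta$ & capacity in nats per unit energy\\
$\tau_i$ & auxiliary SNR assigned to node $i$
\end{tabular}
\end{table}

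\subsection{A Per-Hop Entropy Inequality}

Let $V=\xi+Z^\circ$, where $Z^\circ$ is standard Gaussian and
independent of $\xi$. Define
\[
\hb(V\mid\cdot)=h(V\mid\cdot)-h(Z^\circ).
\]
Then $\hb(V\mid\cdot)\le\frac12\E\|\xi\|^2$. Also
$\hb(V\mid\cdot)\ge0$ whenever $Z^\circ$ is independent of $\xi$ and
the conditioning variables jointly.

\begin{lemma}\label{lem:key}
Let $Z,Z'$ be independent standard Gaussian vectors, independent of
$(X,T)$. Put $Y=X+Z$ and $G=X+\sqrt\varepsilon Z'$, where
$0<\varepsilon<1$. Let $V=\xi+Z^\circ$, where $\xi$ is a
square-integrable function of $(Y,T)$ and independent randomness, and
$Z^\circ$ is standard Gaussian and independent of everything else.
Then
\begin{equation}\label{eq:key}
\hb(V\mid G,T)\le\frac{\hb(V\mid X,T)}{1-\varepsilon}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
We use Borell's reverse hypercontractive inequality \cite{Borell} in
the following form: for $f\ge0$,
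\begin{multline}\label{eq:borell}
\E_{Z'}\ln\E_Z f\big(\sqrt\varepsilon Z'+\sqrt{1-\varepsilon}Z\big)\\
\ge\frac1{1-\varepsilon}\ln\E f(Z)^{1-\varepsilon}.
\end{multline}
Condition on $T$ throughout. Let $p(v|y)$ be the density of $V$ given
$Y=y$. It is positive and bounded. Define the conditional densities
\[
\bar p(v|x)=\E\,p(v|x+Z),\quad
q(v|u)=\E\,p(v|u+\sqrt{1-\varepsilon}Z).
\]
Fix $(x,v)$ and put $f(z)=p(v|x+z)/\bar p(v|x)$. This is the density of
the posterior law of $Z$ with respect to its prior. Let
$D(x,v)=\E[f(Z)\ln f(Z)]$. Jensen's inequality under the posterior
gives $\ln\E f(Z)^{1-\varepsilon}\ge-\varepsilon D(x,v)$. By
\eqref{eq:borell},
\[
\ln\bar p(v|x)-\E\ln q(v|x+\sqrt\varepsilon Z')
\le\frac{\varepsilon}{1-\varepsilon}D(x,v).
\]
Now average over $(X,V)$, which is independent of $Z'$. Since
$h(V|G)\le-\E\ln q(V|G)$,
\[
h(V|G)-h(V|X)\le\frac{\varepsilon}{1-\varepsilon}I(Y;V|X).
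\]
Finally, $I(Y;V|X)\le\hb(V|X)$, which gives \eqref{eq:key}.
\end{IEEEproof}

Here $\hb(V|X,T)$ measures the noise that a relay passes on. The lemma
says that a relay must forward about $1/\varepsilon$ nats of noise for
each nat it conveys beyond what a receiver with $1/\varepsilon$ times
its SNR would know.

\section{Main Results}
\label{sec:main}

We begin with a general upper bound. We then solve the two-hop problem
exactly and turn to longer networks.

\subsection{Upper Bound for General Networks}

Choose a set $B$ of relays to be placed on the destination's side of a
cut. Choose a number $\tau_i\ge0$ for each transmitter $i\notin B$,
including the source. For $i\notin B$ and each relay $k\notin B$,
define
\[
\hat g_i=g_{di}+\sum_{j\in B}g_{ji},\qquad
\varepsilon_k=\max_{i\notin B:\,g_{ki}>0}\frac{g_{ki}}{\tau_i}.
\]
The maximum of an empty set is $0$. Put $w_0=1$. Put
$w_k=\varepsilon_k/(1-\varepsilon_k)$ if $\varepsilon_k\le1/2$, and
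$w_k=1$ otherwise. Note that $w_k\le\min\{1,2\varepsilon_k\}$.

\begin{theorem}\label{thm:gen}
For every code, with unlimited feedback, the destination's estimate
$\hat W$ satisfies
\begin{equation}\label{eq:gen}
I(W;\hat W)\le\sum_{i\notin B}(\hat g_i+\tau_i)\,w_iE_i .
\end{equation}
In particular, $\Lambda_\infty\le\max_{i\notin B}(\hat g_i+\tau_i)w_i$.
\end{theorem}

\begin{IEEEproof}
An auxiliary receiver observes each $X_i$ at SNR $\tau_i$. Lemma
\ref{lem:key} then bounds what each relay adds to its knowledge. See
Appendix \ref{app:gen}.
\end{IEEEproof}

Raising $\tau_i$ increases the charge on node $i$, but lowers the
weights $w_k$ of all the relays that hear it. One auxiliary
observation serves all these relays, however many there are.

\subsection{Exact Capacity for Two Hops}

Let $m=1$. Write $g$ for the direct gain, and $a_k$ and $b_k$ for the
gains into and out of relay $k$. For $a>0$ and $b>g$, let $\Psi(a,b)$
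be the unique root in $(0,b)$ of
\begin{equation}\label{eq:psi}
(1-g/b)\,x^2=a(b-x).
\end{equation}
Otherwise let $\Psi(a,b)=0$. Without a direct link,
\begin{equation}\label{eq:psi0}
\Psi(a,b)=\tfrac12\big(\sqrt{a^2+4ab}-a\big).
\end{equation}

\begin{theorem}\label{thm:two}
(1) For every two-hop network and every $\delta<1/2$,
\begin{equation}\label{eq:two}
(1-2\delta)\Lambda_\delta\le\max\Big\{g,\ \max_k\Psi(a_k,b_k)\Big\}.
\end{equation}

(2) Fix $a,b,g$ and $\delta,\eta>0$. There is an $N$ such that every
two-hop network containing $N$ relays with $a_k\ge a$ and $b_k\ge b$
has
\[
\Lambda_\delta\ge(1-\eta)\max\{g,\Psi(a,b)\}.
\]
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:conv} for part (1) and Appendix \ref{app:ach}
for part (2).
\end{IEEEproof}

Consider a network with finitely many types of relay and $N$ relays of
each type. As $N\to\infty$ and then $\delta\to0$, its capacity
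converges to the right side of \eqref{eq:two}.

The optimal scheme is dynamic relay selection. The source transmits
faster than a typical relay can decode. In a large pool, a few relays
receive noise that happens to reinforce the transmitted codeword. They
can recognize this event, and one of them forwards the message. The
price is that the destination must find out which subslot is in use.
Equation \eqref{eq:psi} balances this price against the gain on the
first hop.

Now let each link have gain $\zeta\,\ell(r)$, where the fading
variables $\zeta$ are independent and exponential with mean one.

\begin{corollary}\label{cor:ray}
Let $c=1+2(1+R)^{\alpha/2}$. Fix $0<\delta<1/2$ and $\eta>0$. With
probability tending to one as $\mu\to\infty$, the two-hop capacity
satisfies
\begin{equation}
(1-\eta)\frac{\ln\mu}{c}\le\Lambda_\delta\le
\frac{1+\eta}{1-2\delta}\cdot\frac{\ln\mu}{c}.
\end{equation}
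\end{corollary}

\begin{IEEEproof}
See Appendix \ref{app:ray}.
\end{IEEEproof}

\subsection{Capacity for Many Hops}

The next two results use no fading. Their upper bounds allow unlimited
feedback, and their lower bounds use none.

\begin{theorem}\label{thm:plane}
Let the gains be $\ell(r)$, let $m\ge1$, and put
$\theta=(1+R)^{-\alpha/(m+1)}$. For every placement of any number of
relays,
\begin{equation}
\Lambda_\infty\le3\theta .
\end{equation}
If $\theta\le e^{-m}$, then Poisson relays achieve
$\Lambda_0\ge\theta/(2e)$ with probability tending to one as
$\mu\to\infty$.
\end{theorem}

In a \emph{chain} with $L$ hops, each of the $L-1$ relay stages has $N$
relays. Links between consecutive stages have gain one, as do the links
from the last stage to the destination. All other gains are zero.
Routing achieves $1/L$.

\begin{theorem}\label{thm:chain}
Let $K=\min\{L,\lfloor\sqrt N\rfloor\}$. A chain satisfies
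\begin{equation}
\frac{\ln(1+K/4)}{6L}\le\Lambda_0\le\Lambda_\infty
\le\frac{3(2+\log_3N)}{L}.
\end{equation}
Hence its capacity is $\Theta(\ln(1+N)/L)$, uniformly over
$L\ge\sqrt N$.
\end{theorem}

The unbounded path loss used in \cite{CA} rewards relays very close to
the destination. Theorem \ref{thm:gen} is order-tight for two hops in
that model as well.

\begin{corollary}\label{cor:sing}
Let the gains be $r^{-\alpha}$, with $m=1$ and $R=1$. With probability
tending to one as $\mu\to\infty$, both $\Lambda_0$ and
$\Lambda_\infty$ are $\Theta(\mu^{\alpha/(\alpha+4)})$.
\end{corollary}

\begin{IEEEproof}[Proof of Theorems \ref{thm:plane}, \ref{thm:chain}
and Corollary \ref{cor:sing}]
The upper bounds are choices of $B$ and $\tau$ in Theorem
\ref{thm:gen}. The lower bounds use amplify-and-forward relaying. See
Appendix \ref{app:many}.
\end{IEEEproof}

\section{Numerical Analysis and Discussion}
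\label{sec:disc}

The numbers in this section are evaluations of the formulas above.

\textbf{Tightness of the cut-set bound.} For $N$ identical relays and
$g=0$, the cut-set bound tends to $b$ as $N\to\infty$, because the
first hop appears to be free. Table \ref{tab:num} shows that the
capacity is well below this value and well above routing. For
$b\gg a$ it is close to $\sqrt{ab}$.

\begin{table}
\caption{Nats per unit energy for two hops, $a=1$, $g=0$,
$N\to\infty$}
\label{tab:num}
\centering
\begin{tabular}{cccc}
$b$ & routing & capacity & cut-set bound\\ \hline
1 & 0.500 & 0.618 & 1\\
10 & 0.909 & 2.702 & 10\\
100 & 0.990 & 9.512 & 100
\end{tabular}
\end{table}

The gap is larger in a chain. Give energy $1$ to the last stage and
$1/N$ to each other stage, spread evenly over independent inputs. For
any cut, either at least half of the last stage is on the source side,
or some stage has at least half of its nodes on the source side while
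the next has more than half on the other side. Every cut therefore has
wideband value at least $1/4$. For $L\ge N$, the cut-set bound is at
least $N/(8L)$, while the capacity is $\Theta(\ln(1+N)/L)$.

\textbf{Availability of relays.} Under Rayleigh fading and bounded path
loss, the best two-hop route achieves
$(1+o(1))\ln\mu/(4(1+R/2)^\alpha)$. This follows from the calculation
in Appendix \ref{app:ray}, with the relay at the midpoint. Corollary
\ref{cor:ray} shows that arbitrary codes keep the logarithmic
dependence on density but halve the distance exponent. For $R=4$, the
limiting gain over routing is $4.6$ when $\alpha=3$ and $6.4$ when
$\alpha=4$. The logarithmic law does depend on bounded path loss, as
Corollary \ref{cor:sing} shows.

\textbf{The number of hops.} For fixed $m$, routing decays as
$R^{-\alpha}$, and more hops only improve the constant. Theorem
\ref{thm:plane} shows that more hops improve the exponent. The scheme
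makes one long hop and then uses $m$ short hops to amplify the weak
signal. Averaging over the pool removes the noise added at each stage.

\textbf{Relation to transmission capacity.} Suppose that sessions share
a wide band by spread spectrum, and that their aggregate interference
is approximated by white Gaussian noise, independent across receivers.
Its spectral density is the radiated power per unit area and
bandwidth, multiplied by $\int_{\mathbb R^2}\ell(|x|)\,dx$. The
interference-limited throughput per unit area and bandwidth is then
$\Lambda_\delta/\int_{\mathbb R^2}\ell(|x|)\,dx$. This interpretation
is an approximation, and no proof uses it.

\textbf{Limitations and future directions.} Our results do not settle
the narrowband model of \cite{CA}, in which interference is correlated
across relays. Each node transmits once in its own subslot, so coherent
beamforming is excluded. The upper bounds hold at every bandwidth, but
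the lower bounds use unlimited bandwidth. The exact two-hop formula
needs acknowledgments, and its pool size is exponential in the length
of the inner code. We do not know the exact value without feedback or
for a small pool. For three or more hops we have constant-factor
results only, and only without fading.

\appendices

\section{Proof of Theorem \ref{thm:gen}}
\label{app:gen}

First merge $B$ with the destination. For $i\notin B$, the observations
of $X_i$ by the merged node can be generated from
$V_i=\sqrt{\hat g_i}X_i+Z_i$ and independent noise. The merged node can
then compute the signals of the relays in $B$ and all the feedback. Its
additional randomness is independent of $W$. We condition on this
randomness and average at the end, which is valid because
\eqref{eq:gen} is linear in the energies. It therefore suffices to
treat the transmitters outside $B$, with relay $k$ given
$T_k=(V_i)_{i<k}$ as feedback.

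Let $G_i=\sqrt{\tau_i}X_i+Z_i'$, with fresh standard Gaussian noise
that is never fed back. Put $S_i=(V_i,G_i)$. Then
\[
I(W;\hat W)\le\sum_kI(W;S_k\mid S_{<k}).
\]
Each term is at most $\hb(S_k)\le(\hat g_k+\tau_k)E_k$. This is the
required bound when $w_k=1$.

Suppose that $k$ is a relay with $\varepsilon_k\le1/2$. Let
$x=(\sqrt{g_{ki}}X_i)_{i<k}$, so that the relay observes $x$ in
standard Gaussian noise. Given $(x,T_k)$, the vector $S_k$ is
independent of $(W,S_{<k})$. Hence
\[
I(W;S_k\mid S_{<k})\le\hb(S_k\mid S_{<k})-\hb(S_k\mid x,T_k).
\]
If $\varepsilon_k=0$, then $x=0$ and the right side vanishes.
Otherwise, scale each $G_i$ with $g_{ki}>0$ by $\sqrt{g_{ki}/\tau_i}$,
and add independent noise to obtain $G=x+\sqrt{\varepsilon_k}Z'$. The
standard Gaussian vector $Z'$ is independent of $(x,T_k)$ and of the
relay's noise. By Lemma \ref{lem:key},
\[
\hb(S_k\mid S_{<k})\le\hb(S_k\mid G,T_k)
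\le\frac{\hb(S_k\mid x,T_k)}{1-\varepsilon_k}.
\]
The $k$th term is thus at most
$w_k\hb(S_k\mid x,T_k)\le w_k(\hat g_k+\tau_k)E_k$. This proves
\eqref{eq:gen}. The bound on $\Lambda_\infty$ follows from Fano's
inequality.

\section{Proof of Theorem \ref{thm:two}, Part (1)}
\label{app:conv}

Fix $\Lambda$ larger than the right side of \eqref{eq:two}. By Fano's
inequality, it suffices to prove
\begin{equation}\label{eq:goal}
I(W;\hat W)\le\Lambda E+2H(F).
\end{equation}
Write $X=X_0$ and $V_k=Y_{dk}$ for $0\le k\le n$. Let $F_k$ be the part
of $F$ available to relay $k$, and define the forwarded noise
\[
\nu_k=\hb(V_k\mid X,F_k)\ge0 .
\]
Given $(X,F_k)$, the vector $V_k$ is independent of the signals that
the destination received earlier. The chain rule in the order of
transmission gives
\begin{equation}\label{eq:chainrule}
\sum_{k=1}^nh(V_k\mid X,F_k)=h(V_1,\dots,V_n\mid X,V_0).
\end{equation}

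For relays with $b_k>\Lambda$, put
\[
p_k=\Lambda/b_k,\qquad u_k=\frac{\Lambda-g}{1-p_k}.
\]
The inequality $\Lambda>\Psi(a_k,b_k)$ and \eqref{eq:psi} give
\begin{equation}\label{eq:level}
a_k\le\frac{(1-g/b_k)\Lambda^2}{b_k-\Lambda}=p_k(u_k+g).
\end{equation}
Relabel the relays so that these come first, as $1,\dots,n'$, with
$u_1\le\dots\le u_{n'}$. The new order is used only in the analysis.
Define
\begin{align*}
U_k&=(F,V_0,V_1,\dots,V_k),\\
I_k&=I(X;V_k\mid U_{k-1}),\\
\Delta_k&=h(V_k\mid X,F_k)-h(V_k\mid X,U_{k-1}).
\end{align*}
By \eqref{eq:chainrule},
\begin{equation}\label{eq:delta}
\sum_k\Delta_k=I(V_1,\dots,V_n;F\mid X,V_0)\le H(F).
\end{equation}
The chain rule also gives
\begin{equation}\label{eq:total}
I(W;\hat W)\le gE_0+H(F)+\sum_kI_k .
\end{equation}

\emph{Second hop.} By the definitions,
\begin{equation}\label{eq:second}
I_k+\nu_k=\hb(V_k\mid U_{k-1})+\Delta_k\le b_kE_k+\Delta_k .
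\end{equation}

\emph{First hop.} Let $G_u=\sqrt uX+Z'$ with fresh standard Gaussian
noise, and put $\varphi_k(u)=I(X;G_u\mid U_k)$. By the I-MMSE relation
\cite{GSV}, applied for each value of $U_k$, the function $\varphi_k$
is concave, with $\varphi_k(0)=0$ and $\varphi_k(u)\le uE_0$. Expanding
$I(X;V_k,G_u\mid U_{k-1})$ in two ways gives
\begin{equation}\label{eq:twoways}
I_k+\varphi_k(u)=\varphi_{k-1}(u)+I(X;V_k\mid G_u,U_{k-1}).
\end{equation}

Take $k\le n'$ and $u=u_k$. The pair $(G_u,V_0)$ yields an observation
of $X$ at SNR $u_k+g$. By \eqref{eq:level}, scaling it and adding noise
produces $G=\sqrt{a_k}X+\sqrt{p_k}Z''$. The feedback is not computed
from $V_0$, so the standard Gaussian vector $Z''$ is independent of
$(X,F_k)$ and of the relay's noise. Apply Lemma \ref{lem:key} with
$T=F_k$. The last term of \eqref{eq:twoways} is at most
\[
\hb(V_k\mid G,F_k)-\nu_k+\Delta_k
\le\frac{p_k}{1-p_k}\nu_k+\Delta_k .
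\]
Divide \eqref{eq:twoways} by $u_k$ and sum over $k\le n'$. Concavity
gives $\varphi_{k-1}(u_k)/u_k\le\varphi_{k-1}(u_{k-1})/u_{k-1}$ for
$k\ge2$, so the sum telescopes:
\[
\sum_{k\le n'}\frac1{u_k}
\Big(I_k-\Delta_k-\frac{p_k}{1-p_k}\nu_k\Big)\le E_0 .
\]
Multiplying by $\Lambda-g=(1-p_k)u_k$ gives
\begin{equation}\label{eq:first}
\sum_{k\le n'}\big[(1-p_k)(I_k-\Delta_k)-p_k\nu_k\big]
\le(\Lambda-g)E_0 .
\end{equation}

Add $p_k$ times \eqref{eq:second} to \eqref{eq:first} for each
$k\le n'$. The terms $\nu_k$ cancel, and $p_kb_k=\Lambda$. For $k>n'$,
\eqref{eq:second} gives $I_k-\Delta_k\le\Lambda E_k$ directly. Hence
\[
\sum_k(I_k-\Delta_k)\le(\Lambda-g)E_0+\Lambda\sum_{k\ge1}E_k .
\]
Together with \eqref{eq:delta} and \eqref{eq:total}, this proves
\eqref{eq:goal}.

\section{Proof of Theorem \ref{thm:two}, Part (2)}
\label{app:ach}

Direct transmission achieves $g$, so assume that
$\Lambda:=\Psi(a,b)>g$. A relay with larger gains can imitate the gains
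$(a,b)$ by adding noise to its observation and scaling down its
signal. Put $p=\Lambda/b$. Equation \eqref{eq:psi} reads
\begin{equation}\label{eq:id}
\Lambda-pg=a(1-p)/p,
\end{equation}
and implies $a/p>g$. For a large parameter $t$, define
\[
S=\frac{at}{p^2},\quad \rho=\Big(\frac2p-1\Big)at,\quad
\nu=\big(\sqrt S-\sqrt{at}\big)^2 .
\]
Then $S=\rho+\nu$ and $\rho>gt$. By \eqref{eq:id},
\begin{equation}\label{eq:ratio}
\rho=\Lambda\Big(t+\frac{S-gt}{b}\Big).
\end{equation}

Fix a large integer $J$ and a small $\gamma>0$, with $\gamma<g$ if
$g>0$. All limits below are as $t\to\infty$. The inner code uses
orthogonal signals, threshold decoding with erasures \cite{Forney},
and binning \cite{CEG}. Let $Q$ be the Gaussian tail function, so that
$Q(\sqrt{2x})\le e^{-x}$ for $x\ge0$.

\emph{Source.} There are $M'=\lceil e^{\rho-\gamma t}\rceil$ symbols,
divided as evenly as possible into $M''=\lceil e^{\rho-gt}\rceil$
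bins. To send symbol $s$, the source transmits $\sqrt{2t}$ times the
$s$th unit vector of $\mathbb R^{M'}$.

\emph{Relays.} A relay \emph{declares} a symbol if that coordinate of
its observation, and no other, exceeds $\sqrt{2S}$. The true coordinate
exceeds this threshold with probability
\[
q=Q(\sqrt{2\nu})=e^{-\nu+o(t)}.
\]
Use $J^2$ groups of $\lceil1/(Jq)\rceil$ relays each, so that
$N=e^{\nu+o(t)}$. The expected number of wrong coordinates above the
threshold, over all relays, is at most
\[
NM'e^{-S}=e^{-\gamma t+o(t)}\to0 .
\]
The probability that the true coordinate exceeds the threshold at no
relay is at most $e^{-J}$.

The groups transmit in turn. If the destination has not yet said
``stop,'' a declaring relay sends a pulse of energy
\[
t'=(S-gt+2\gamma t)/b
\]
in the coordinate of $\mathbb R^{M''}$ that names the bin of its
symbol. All other relays send zero.

\emph{Destination.} After each group, the destination says ``stop'' if
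some coordinate received from a relay exceeds
$\sqrt{2(S-gt+\gamma t)}$. There are $NM''=e^{S-gt+o(t)}$ such
coordinates. The probability that any silent coordinate exceeds the
threshold tends to zero, and so does the probability of missing the
first pulse. The destination thus learns the correct bin with
probability at least $1-e^{-J}-o(1)$.

If $g=0$, each bin has at most one symbol. If $g>0$, each bin has
$e^{(g-\gamma)t+o(t)}$ symbols. The destination chooses the one with
the largest coordinate in its direct observation. The true coordinate
has mean $\sqrt{2gt}$, so this choice is correct with probability
$1-o(1)$.

\emph{Energy.} If there are no false threshold crossings and the first
pulse is detected, only the first group with a declaring relay sends
pulses. The expected number of pulses on this event is at most
$1+1/J+o(1)$. The complementary event has probability $o(1)$. The
total number of declaring relays is binomial with bounded mean, so by
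the Cauchy--Schwarz inequality that event contributes $o(1)$ pulses in
expectation. For every symbol, the expected energy is therefore at most
$t+(1+1/J+o(1))t'$.

\emph{Outer code.} For fixed $t$, independent uses of this scheme form
a discrete memoryless channel from the symbol to its estimate. Each
relay handles all uses in its one turn, and the destination returns one
stop bit per use after each group. By Fano's inequality and the channel
coding theorem, an outer code achieves
\[
(1-e^{-J}-o(1))\ln M'-\ln2
\]
nats per use. The feedback has entropy at most $\ln(J^2+1)$ per use,
which is less than a fraction $\delta$ of this rate for large $t$. Take
$J$ large, $\gamma$ small, and then $t$ large. By \eqref{eq:ratio},
the rate per unit energy exceeds $(1-\eta)\Lambda$.

\section{Proof of Corollary \ref{cor:ray}}
\label{app:ray}

For a point $y$, let $\ell_1$ and $\ell_2$ be its path losses to the
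source and the destination. Put
\[
c(y)=\frac1{\ell_2}+\frac2{\sqrt{\ell_1\ell_2}}.
\]
Since $\ell_2\le1$ and $\ell_1\ell_2\le\ell(R)$, we have $c(y)\ge c$.
It suffices to prove the two bounds with $\eta$ replaced by a fixed
multiple of a small $\eta$.

\emph{Upper bound.} Let $x=(1+3\eta)(\ln\mu)/c$. With probability
tending to one, $g\le\eta x$. On this event, a relay at $y$ with
$\Psi(a,b)>x$ has $b>x$ and $a(b-x)>(1-\eta)x^2$. Its two fading
variables then satisfy
\begin{align*}
\zeta_1+\zeta_2&=\frac x{\ell_2}+\frac a{\ell_1}+\frac{b-x}{\ell_2}
\ge(1-\eta)\,x\,c(y)\\
&\ge(1+\eta)\frac{c(y)}c\ln\mu ,
\end{align*}
by the inequality of arithmetic and geometric means. We have
$\mathbb P(\zeta_1+\zeta_2>z)=(1+z)e^{-z}$. For $\mu\ge e$, the
expected number of relays satisfying the last display is thus at most
\[
C_\eta\,\mu^{-\eta/4}\int_{\mathbb R^2}e^{-\eta c(y)/(4c)}\,dy .
\]
The integral is finite, so this tends to zero. Apply Theorem
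\ref{thm:two}(1).

\emph{Lower bound.} Let $x=(1-\eta)(\ln\mu)/c$, and choose
\[
a=x\sqrt{\ell(R)},\qquad b=x\big(1+1/\sqrt{\ell(R)}\big).
\]
Ignore the direct link. Then $\Psi(a,b)=x$ and $a/\ell(R)+b=xc$. A
relay within distance $r$ of the destination has gains at least
$(a,b)$ with probability at least $\mu^{-(1-\eta)(1+r)^\alpha}$. For
small fixed $r$, the number of such relays tends to infinity in
probability. Multiplying all gains by a constant multiplies the
capacity by that constant. The pool size required by Theorem
\ref{thm:two}(2) therefore depends on $(a,b)$ only through $a/b$,
which does not depend on $\mu$. That theorem completes the proof.

\section{Proofs for Many Hops}
\label{app:many}

We first record the performance of layered amplify-and-forward
relaying, a standard scheme (see, e.g., \cite{BZG}).

\begin{lemma}\label{lem:af}
Suppose that each of $m$ stages has $N$ relays, and that all gains on
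hop $j$ are at least $g_j$. For $P_0,\dots,P_m>0$, put
\[
v_1=g_1P_0,\quad v_{j+1}=g_{j+1}P_j\Big(v_j+\frac1N\Big),\quad
s=\prod_{j=0}^mg_{j+1}P_j .
\]
Then
\[
\Lambda_0\ge
\frac{\ln\big(1+s/(1+v_{m+1}-s)\big)}{P_0+\sum_{j=1}^mP_j(1+v_j)} .
\]
\end{lemma}

\begin{IEEEproof}
Receivers add noise so that all gains on hop $j$ equal $g_j$. The
source sends a Gaussian symbol of variance $P_0$. Suppose that each
relay of stage $j$ holds a common signal $\xi_j$, of variance $v_j$,
plus its own unit noise. It transmits this sum multiplied by
$\sqrt{P_j/N}$. Each node of the next stage adds its $N$ observations
and divides by $\sqrt N$. It obtains
\[
\xi_{j+1}=\sqrt{g_{j+1}P_j}\,(\xi_j+\bar z_j)
\]
plus its own unit noise, where $\bar z_j$ is the average of the $N$
noises of stage $j$. The destination sees a Gaussian channel with
signal variance $s$ and noise variance $1+v_{m+1}-s$. Stage $j$ spends
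energy $P_j(1+v_j)/2$, and the source spends $P_0/2$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:plane}}

Take $B=\emptyset$. For a node $i$ in stage $j$, at distance $r_i$ from
the source, put
\[
\rho_i=\min\{1,\theta^{-j}\ell(r_i)\},\qquad\tau_i=2\theta/\rho_i .
\]
The source has $\rho_0=w_0=1$. Let $k$ be a relay in stage $j$. For
every $i$ in an earlier stage, $g_{ki}\ell(r_i)\le\ell(r_k)$. Hence
$2\varepsilon_k\le\theta^{-j}\ell(r_k)$ and $w_k\le\rho_k$. For every
node $i$ in a stage $j\le m$,
\[
(g_{di}+\tau_i)w_i\le\theta^{-j}\ell(R)+2\theta\le3\theta ,
\]
since $\ell(R)=\theta^{m+1}$. Theorem \ref{thm:gen} gives the upper
bound.

For the lower bound, use $mN$ relays within distance $r$ of the
destination. For fixed $r$ and $N$, they exist with probability tending
to one. Apply Lemma \ref{lem:af} with all $P_j=e/\theta$. As $r\to0$
and $N\to\infty$, we have $v_j\to e^j\theta^{m+1-j}$ and
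$s\to e^{m+1}$. If $\theta\le e^{-m}$, then
\[
\sum_{j=1}^me^j\theta^{m+1-j}\le\frac{e^m\theta}{1-1/e}<2\le m+1 .
\]
The limit of the bound in Lemma \ref{lem:af} is therefore strictly
greater than $\theta/(2e)$.

\subsection{Proof of Theorem \ref{thm:chain}}

Let $J=\max\{1,\lceil\log_3N\rceil\}$. Define $t_0=3$ and
$t_j=3(t_{j-1}-1)$, so that $t_j-1\ge3^j$. Fix a stage
$s\in\{0,\dots,L-1\}$, and put $s'=\min\{s+J,L-1\}$. Let $B$ consist of
the stages after $s'$. Set $\tau=t_j$ in stage $s+j$ when
$s\le s+j<s'$, and $\tau=0$ in the other stages outside $B$.

Stages before $s$ have coefficient zero in \eqref{eq:gen}. In stage
$s+j$ with $j\ge1$, we have $w=1/(t_{j-1}-1)$. Hence stages
$s,\dots,s'-1$ have coefficient at most $3$. Stage $s'$ has
coefficient at most $1$ if $s'=L-1$. Otherwise its coefficient is
$N/(t_{J-1}-1)\le3$. Thus $I(W;\hat W)$ is at most three times the
energy of stages $s,\dots,s'$. Summing over the $L$ values of $s$
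gives $L\,I(W;\hat W)\le3(J+1)E$, which proves the upper bound.

For the lower bound, consider a segment of $k$ hops, where
$2\le k\le\sqrt N$. In Lemma \ref{lem:af}, take $P_{k-1}=k$ and all
other $P_j=1$. Then $v_j\le2$ for $j<k$, $s=k$, and
$v_k-s=k(k-1)/N\le1$. The energy per nat is at most $6k/\ln(1+k/2)$.
Direct transmission satisfies the same bound for $k=1$. Split the chain
into segments with between $K/2$ and $K$ hops. At the end of each
segment, one relay decodes and acts as the next source. The total
energy per nat is at most $6L/\ln(1+K/4)$.

\subsection{Proof of Corollary \ref{cor:sing}}

Put $\tau=\mu^{\alpha/(\alpha+4)}$ and $r=\tau^{-2/\alpha}$, so that
$\mu r^2=\tau$. With probability tending to one, the disk of radius $r$
about the destination contains between $\lceil\tau\rceil$ and $4\tau$
relays. Let $B$ be the relays in this disk. Set $\tau_0=\tau$, and
$\tau_k=0$ for the relays.

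The source has coefficient $O(\tau)$ in \eqref{eq:gen}. Relays do not
hear each other when $m=1$, so $\hat g_k=g_{dk}$. A relay within
distance $1/2$ of the source has $\hat g_k\le2^\alpha$. Any other
relay outside $B$ has $\hat g_k\le\tau^2$ and
$w_k\le2^{\alpha+1}/\tau$. Hence $\Lambda_\infty=O(\tau)$.

For the lower bound, apply Lemma \ref{lem:af} to
$N=\lceil\tau\rceil$ relays in the disk, with $g_1=2^{-\alpha}$,
$g_2=\tau^2$ and $P_0=P_1=1/\tau$. It gives
$\Lambda_0\ge\frac\tau3\ln(1+2^{-\alpha-1})$.

\end{document}
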